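\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SV}{\mathscr{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\TT}{^{\top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\title{Concavity of extended generalised variances,\\ by reflection and projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Pronzato, Wynn and
Zhigljavsky: the mean squared volume $\psi_k$ of a $k$-simplex with i.i.d.\
vertices in $\R^d$ is proportional to the $k$-th elementary symmetric function
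of the eigenvalues of the covariance matrix, and $\psi_k^{1/k}$ is concave under
mixing. One orthogonality computation gives the identity. It also shows that,
when the coordinates are uncorrelated, projecting along the main diagonal
multiplies $\psi_k$ by $1-k/d$. Random reflections make the coordinates
uncorrelated, and concavity follows by induction on $d$. The only inequalities
needed are Hadamard's and that of the arithmetic and geometric means.
\end{abstract}

\section{Introduction}

The spread of a distribution can be judged from the size of the figure formed by
a few independent observations. Two observations form a segment, whose mean
squared length is twice the trace of the covariance matrix. In $\R^d$, $d+1$
observations form a simplex whose mean squared volume is proportional to the
determinant of that matrix, the generalised variance; see \citet{Wilks32,Wilks60}
and \citet{Vaart65}. Simplices of intermediate dimension $k$ give the functionals
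$\psi_k$ of \citet{PWZ}.

A mixture of two populations ought to be at least as dispersed as its components
are on average. This is concavity, a standard requirement for measures of
diversity \citep{Rao82}. It is also what makes a first-order condition
sufficient for optimality when dispersion is maximised, as in the design of
experiments.

The main theorem of \citet[Th.~3.1]{PWZ} expresses $\psi_k$ through the
covariance matrix and states that $\psi_k^{1/k}$ is concave. Their proof reduces
concavity to a matrix inequality of \citet{ML57}, which is quoted and which
contains most of the difficulty. The known routes to that inequality, and the
sources of the ideas used here, are discussed in Section~\ref{S:earlier}.

Our contribution (Section~\ref{S:main}) is a direct proof of the whole theorem,
based on two operations that commute with mixing. ($i$) Random reflection along
the principal axes of a mixture leaves its dispersion unchanged and can only
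increase that of its components. ($ii$) Projection along the main diagonal then
removes one dimension and multiplies all three dispersions by the same constant.
After $d-k$ rounds we are in dimension $k$, where only the concavity of the
geometric mean is left to check.

\section{Simplicial measures of dispersion}

\subsection{Definitions and tools}\label{S:def}

Write $\SM_d$ for the set of probability measures on $\R^d$ with finite second
moments. For $\mu\in\SM_d$, $V_\mu$ is the covariance matrix and $L[\mu]$ is the
distribution of $Lx$ when $x\sim\mu$. The probability measures on a given compact
set, which are those considered by \citet{PWZ}, form a convex subset of $\SM_d$,
so their setting is included in ours.

For $1\leq k\leq d$, the simplex with vertices $x_0,\ldots,x_k$ has squared volume
\begin{equation}\label{vol}
\SV_k^2(x_0,\ldots,x_k)=\frac{\det(Y\TT Y)}{(k!)^2}\,,\qquad
Y=[\,x_1-x_0\ \ \cdots\ \ x_k-x_0\,]\,,
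\end{equation}
and $\psi_k(\mu)=\Ex\{\SV_k^2(x_0,\ldots,x_k)\}$, the $x_j$ being i.i.d.\ with
distribution $\mu$. Since $Y\TT Y$ depends only on the distances between the
vertices, $\psi_k$ is invariant under isometries. In particular, it can be
computed within any subspace that carries $\mu$.

Throughout, $S$ and $T$ run over the $k$-element subsets of $\{1,\ldots,d\}$, and
$A_{S\times T}$ is the submatrix of $A$ with rows in $S$ and columns in $T$. We
write $I_d$ for the identity matrix and $\one_d$ for the vector of ones.

Besides the arithmetic--geometric mean inequality, we use two textbook facts on
determinants \citep{HJ}. The Binet--Cauchy formula states that, for $d\times k$
matrices $A$ and $B$, $\det(A\TT B)=\sum_S\det(A_S)\det(B_S)$, where $A_S$
consists of the rows of $A$ indexed by $S$. Hadamard's inequality states that
$\det A\leq\prod_i A_{ii}$ for a symmetric nonnegative definite matrix $A$; that
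is, the volume of a parallelepiped is at most the product of its edge lengths.

\subsection{Concavity and symmetric functions}\label{S:earlier}

Let $\CE_k(V)$ be the $k$-th elementary symmetric function of the eigenvalues of
$V$. \citet{PWZ} obtain their identity from a formula of \citet{P98} for the mean
of a random determinant. For concavity they combine three facts about nonnegative
definite matrices: $\mu\mapsto V_\mu$ is concave in the Loewner order, $\CE_k$ is
increasing in that order, and $\CE_k^{1/k}$ is concave.

The last fact is usually reached through a stronger theorem. \citet{ML57} show
that each ratio $\CE_j/\CE_{j-1}$ is concave as a function of the eigenvalues,
multiply the ratios together, and then pass from vectors to matrices. The
shortest form of this argument known to us rests on a recursion of \citet{AMT84}
for the ratios in terms of parallel sums; see \citet[Sect.~2]{Sra20}. Another
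route is the theory of hyperbolic polynomials \citep{Garding59}, which locates
the complex zeros of $\CE_k$ along lines. A third goes through the inequalities
of Alexandrov and Fenchel for mixed volumes and mixed discriminants; see
\citet{SvH19} for short proofs. The argument below needs none of these auxiliary
results, nor the two facts on the Loewner order. Its induction hypothesis is the
required concavity itself, and singular covariance matrices need no limiting
argument.

The individual devices are not new. Computing the second moment of a determinant
from the orthogonality of its terms is classical; see, e.g., \citet{NRR54}. So
are the choice of a basis that diagonalises a sum of two matrices
\citep{Davis57} and the comparison of $\CE_k(V)$ with its value at the diagonal
part of $V$ \citep{Schur23}. The effect of our projection is known in another
language: compressing a diagonal matrix to the hyperplane orthogonal to $\one_d$
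differentiates its characteristic polynomial, up to a constant
\citep{Davis59,Pereira03}.

The closest work is that of \citet{SP15}. Following \citet{Sanyal13}, they use
this compression, in alternation with a reduction to diagonal matrices through
the Schur--Horn cone, to build semidefinite representations of the hyperbolicity
cones of $\CE_k$. Our induction follows the same alternation. What we add is the
observation that, with Hadamard's inequality as the reduction step, it proves the
concavity inequality from scratch and can be run directly on probability
measures. We are not aware of an earlier proof along these lines.

\section{Mean squared volume by reflection and projection}\label{S:main}

\subsection{Identity and concavity}

\begin{theorem}[\citealp{PWZ}]\label{T:main}
Let $1\leq k\leq d$ and $\mu\in\SM_d$, and let $\lambda_1,\ldots,\lambda_d$ be the
eigenvalues of $V_\mu$. Then
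\begin{align}
\psi_k(\mu)&=\frac{k+1}{k!}\sum_S\det\,(V_\mu)_{S\times S}\label{minors}\\
           &=\frac{k+1}{k!}\sum_S\ \prod_{i\in S}\lambda_i\,.\label{eig}
\end{align}
The functional $\psi_k^{1/k}$ is invariant under shifts, homogeneous of degree $2$
under dilations, and concave: for $\mu_1,\mu_2\in\SM_d$ and $\alpha\in(0,1)$,
\begin{equation}\label{conc}
\psi_k^{1/k}[(1-\alpha)\mu_1+\alpha\mu_2]\ \geq\
(1-\alpha)\,\psi_k^{1/k}(\mu_1)+\alpha\,\psi_k^{1/k}(\mu_2)\,.
\end{equation}
\end{theorem}

Both the identity and the concavity come from a single computation, which is
carried out in the Appendix.

\begin{lemma}\label{L:orth}
If $V_\mu=\diag\{\lambda_1,\ldots,\lambda_d\}$, then for every $d\times d$ matrix
$L$,
\[
\psi_k(L[\mu])=\frac{k+1}{k!}\sum_S\ \det\,(L\TT L)_{S\times S}\,
\prod_{i\in S}\lambda_i\,.
\]
\end{lemma}

\noindent\emph{\textbf{Proof of Theorem~\ref{T:main}.}}
Rotate so that $V_\mu$ is diagonal and take $L=I_d$ in the lemma. This gives
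\eqref{eig}. The sums in \eqref{minors} and \eqref{eig} are equal, since each is
the coefficient of $t^k$ in $\det(I_d+tV_\mu)$. Shift-invariance and homogeneity
are read off from \eqref{vol}.

We prove \eqref{conc} for fixed $k$ by induction on $d\geq k$. Put
$\mu=(1-\alpha)\mu_1+\alpha\mu_2$. After applying one rigid motion to all three
measures, we may assume that $\mu$ has mean zero and that $V_\mu$ is diagonal.

\medskip\noindent($i$) \emph{Reflection.}
For $\nu\in\SM_d$, let $\bar\nu$ be the distribution obtained by multiplying the
coordinates of $x\sim\nu$ by fair random signs, independent of each other and of
$x$. Then $\bar\nu$ has mean zero and $V_{\bar\nu}$ is diagonal. Its $i$-th
diagonal entry is the second moment of the $i$-th coordinate under $\nu$, which
is at least $(V_\nu)_{ii}$. Hadamard's inequality, applied to each term of
\eqref{minors}, therefore gives
\[
\psi_k(\bar\mu_1)\geq\psi_k(\mu_1)\,,\qquad \psi_k(\bar\mu_2)\geq\psi_k(\mu_2)\,,
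\]
whereas $\psi_k(\bar\mu)=\psi_k(\mu)$ because $V_{\bar\mu}=V_\mu$. As
$\bar\mu=(1-\alpha)\bar\mu_1+\alpha\bar\mu_2$, it is enough to prove \eqref{conc}
for $\bar\mu_1$ and $\bar\mu_2$.

If $d=k$, let $a_i$, $b_i$ and $c_i=(1-\alpha)a_i+\alpha b_i$ be the variances of
the coordinates under $\bar\mu_1$, $\bar\mu_2$ and $\bar\mu$. By \eqref{eig}, the
claim is the concavity of their geometric mean. Both sides vanish if some $c_i$
is zero, and otherwise
\[
(1-\alpha)\prod_{i=1}^k\Bigl(\frac{a_i}{c_i}\Bigr)^{1/k}
+\alpha\prod_{i=1}^k\Bigl(\frac{b_i}{c_i}\Bigr)^{1/k}
\leq\frac1k\sum_{i=1}^k\frac{(1-\alpha)a_i+\alpha b_i}{c_i}=1\,.
\]

\medskip\noindent($ii$) \emph{Projection.}
If $d>k$, let $P=I_d-\one_d\one_d\TT/d$ be the orthogonal projection onto the
hyperplane orthogonal to $\one_d$. Every $k\times k$ principal minor of
$P\TT P=P$ equals $\det(I_k-\one_k\one_k\TT/d)=1-k/d$. By Lemma~\ref{L:orth},
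\begin{equation}\label{proj}
\psi_k(P[\nu])=\Bigl(1-\frac kd\Bigr)\,\psi_k(\nu)
\qquad\text{for }\nu=\bar\mu_1,\ \bar\mu_2,\ \bar\mu\,.
\end{equation}
The projected measures lie in a Euclidean space of dimension $d-1\geq k$, and
$P[\bar\mu]=(1-\alpha)P[\bar\mu_1]+\alpha P[\bar\mu_2]$. They satisfy
\eqref{conc} by the induction hypothesis. Dividing by $(1-k/d)^{1/k}>0$ gives
\eqref{conc} for $\bar\mu_1$ and $\bar\mu_2$. \hfill$\Box$

\subsection{Matrix version and illustration}

\begin{remark}
The properties of $\CE_k$ that the original proof takes as input are now
consequences. Let $A$ and $B$ be nonnegative definite, and apply \eqref{conc} with
$\alpha=1/2$ to the centred normal distributions with covariance matrices $2A$
and $2B$. Their mixture has covariance matrix $A+B$, so
\[
\CE_k^{1/k}(A+B)\geq\CE_k^{1/k}(A)+\CE_k^{1/k}(B)\,.
\]
This is the matrix inequality of \citet{ML57}. It shows that $\CE_k^{1/k}$ is both
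concave and increasing in the Loewner order.
\end{remark}

\paragraph{Example}
Take $d=3$, $k=2$ and $V_\nu=\diag\{\lambda_1,\lambda_2,\lambda_3\}$. In the
orthonormal basis $(1,-1,0)\TT/\sqrt2$, $(1,1,-2)\TT/\sqrt6$ of the plane
orthogonal to $\one_3$, the covariance matrix of $P[\nu]$ is
\[
\begin{bmatrix}
(\lambda_1+\lambda_2)/2 & (\lambda_1-\lambda_2)/\sqrt{12}\\[2pt]
(\lambda_1-\lambda_2)/\sqrt{12} & (\lambda_1+\lambda_2+4\lambda_3)/6
\end{bmatrix}.
\]
Its determinant is $(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3)/3$,
in agreement with \eqref{proj}. The new coordinates are in general correlated,
which is why reflection is repeated at each stage of the induction. Without it
\eqref{proj} can fail: a measure spread over a plane containing $\one_3$ is
projected onto a line, where all triangles have area zero.

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{L:orth}}
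By shift-invariance we may assume that $\mu$ has mean zero. Take $x_0,\ldots,x_k$
i.i.d.\ with distribution $\mu$, let $Y$ be as in \eqref{vol}, and put
$D_S=\det(Y_S)$. Two applications of the Binet--Cauchy formula give
\[
(k!)^2\,\SV_k^2(Lx_0,\ldots,Lx_k)=\det(Y\TT L\TT L\,Y)
=\sum_{S,T}D_S\,D_T\,\det\,(L\TT L)_{S\times T}\,.
\]
It therefore suffices to show that $\Ex\{D_SD_T\}$ is
$(k+1)!\prod_{i\in S}\lambda_i$ when $S=T$, and zero otherwise.

Denote the coordinates of $x_j$ by $x_{j,1},\ldots,x_{j,d}$, and set $x_{j,0}=1$
and $\lambda_0=1$. For $p,q\in\{0,\ldots,d\}$, $\Ex\{x_{j,p}\,x_{j,q}\}$ is then
$\lambda_p$ if $p=q$ and zero otherwise. The matrix with entries $x_{j,p}$, for
$0\leq j\leq k$ and $p\in\{0\}\cup S$, has determinant $D_S$, as one sees by
subtracting the row $j=0$ from the others. Hence $D_S$ is a signed sum of the
$(k+1)!$ products
\[
x_{0,p_0}\,x_{1,p_1}\cdots x_{k,p_k}\,,\qquad
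(p_0,\ldots,p_k)\text{ an ordering of }\{0\}\cup S\,.
\]
Since the $x_j$ are independent, each such product has mean square
$\prod_{i\in S}\lambda_i$, and products with different index sequences
$(p_0,\ldots,p_k)$ are orthogonal. This gives the stated value of
$\Ex\{D_SD_T\}$. \hfill$\Box$

\end{document}
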